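\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Vn}[1]{\cV_N^{(#1)}}
\newcommand{\Vb}[1]{\cV_{N,\partial}^{(#1)}}
\newcommand{\En}[1]{E_N^{(#1)}}
\newcommand{\Pk}{\Psi^{(k)}}
\newcommand{\Hp}{H^1_{\mathrm{p}}}
\newcommand{\Cc}{C^\infty_{\mathrm{c}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip$\bullet$ \textit{#1}}

\title[The potential-to-ground state map]{A short proof of the regularity\\
and weak-strong continuity of the\\ potential-to-ground state map}
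\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garrigue proved that the ground state of $N$ interacting fermions depends
smoothly on the external potential, with a compact differential, and that this
dependence is locally weak-strong continuous. We give a short proof of his
theorem, based on the fact that locally weak convergence of potentials is norm
convergence of the many-body quadratic forms. The proof also covers excited
states and interactions of any sign.
\end{abstract}

\maketitle

The main theorem of Garrigue's article \cite{Gar21} describes how a many-body
ground state responds to a change of the external potential. It is the basis of
his result that Kohn-Sham inversion is ill-posed for potentials in
$L^p+L^\infty$. Its proof uses three sets of tools. Smoothness is obtained for
spectral projectors, and is brought back to wavefunctions through an embedding
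into a Sobolev space of operators. Compactness of the differential comes from
commutator estimates for fractional powers of the Laplacian. Weak-strong
continuity relies on the HVZ theorem and on Lewin's geometric convergence in
Fock space \cite{Lew11}.

In this note we do without these tools. By Rellich's theorem, a sequence $u_n$
which lives in a bounded set and tends weakly to zero in $L^p$, with $p>d/2$,
satisfies $\pm u_n\le o(1)(1-\Delta)$. This one-body inequality can be summed
over the particles, so the $N$-body Hamiltonians converge \emph{in norm} as
quadratic forms. There is then no loss of mass at infinity to analyze, and we
conclude with the min-max principle and the implicit function theorem.

\section{Main result: properties of the map}

\subsection{Definitions}

Let $\Omega\subset\R^d$ be non-empty, open and connected. Functions on $\Omega$
or $\Omega^N$ are extended by zero. Throughout,
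\begin{equation}\label{p}
p\ge1 \text{ if } d=1,\qquad p>1 \text{ if } d=2,\qquad p\ge d/2 \text{ if } d\ge3 .
\end{equation}
External potentials belong to $\cV:=(L^p+L^\infty)(\Omega,\R)$, and the
interaction is a fixed even function $w\in(L^p+L^\infty)(\R^d,\R)$. We write
$v_n\rightharpoonup v$ when $(v_n)$ is bounded in $\cV$ and tends to $v$ in the
sense of distributions on $\Omega$. Both weak and weak-$*$ convergence imply
this.

Let $L^2_{\mathrm a}(\Omega^N)$ be the space of antisymmetric wavefunctions, let
$Q:=(H^1_0\cap L^2_{\mathrm a})(\Omega^N)$ with the $H^1$ norm, and let
$Q^*\supset L^2_{\mathrm a}$ be the antidual of $Q$. We set
\[
\wh v:=\sum_{i=1}^N v(x_i),\qquad W:=\sum_{i<j}w(x_i-x_j),\qquad
H_N(v):=-\Delta+W+\wh v .
\]
We regard $H_N(v)$ both as an element of the space $\cB(Q,Q^*)$ of bounded
operators and as the self-adjoint operator with form
$\cE_v(\Psi):=\ps{\Psi,H_N(v)\Psi}$ on $Q$. The density of $\Psi$ is
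$\rho_\Psi:=N\int|\Psi|^2\,\dd x_2\cdots\dd x_N$.

The min-max values $\En0(v)\le\En1(v)\le\cdots$ of $H_N(v)$ tend to
$\Sigma_N(v):=\inf\sigma_{\mathrm{ess}}(H_N(v))\le+\infty$. The set $\Vb k$ of
binding potentials is defined by $\En k(v)<\Sigma_N(v)$, and $\Vn k$ is the
subset where the eigenvalue $\En k(v)$ is simple. By the min-max theorem, with
$\En{-1}:=-\infty$,
\begin{equation}\label{sets}
\begin{aligned}
\Vb k&=\big\{v\in\cV \;\big|\; \En k(v)<\En j(v)\text{ for some }j\big\},\\
\Vn k&=\big\{v\in\cV \;\big|\; \En{k-1}(v)<\En k(v)<\En{k+1}(v)\big\}.
\end{aligned}
\end{equation}

Let $\Hp$ be the set of complex lines in $Q$, with the distance
$\inf_\theta\|\psi-e^{i\theta}\psi'\|_{H^1}$ between $L^2$-normalized
representatives. Like any projective space, it is an analytic manifold, and it
is parametrized near $\CC\psi$ by
\begin{equation}\label{chart}
Q\cap\{\psi\}^\perp\ni\phi\longmapsto\CC(\psi+\phi).
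\end{equation}
The map we study is
\[
\Pk:\Vn k\to\Hp,\qquad \Pk(v):=\operatorname{Ker}\big(H_N(v)-\En k(v)\big).
\]
It only depends on the class of $v$ in the quotient $\cV/\R$ by constants.
Finally, $(H_N(v)-\En k(v))^{-1}_\perp$ is the reduced resolvent, which vanishes
on $\Pk(v)$ and inverts $H_N(v)-\En k(v)$ on the orthogonal complement.

\subsection{Regularity and local weak-strong continuity}

\begin{theorem}[Properties of $\Pk$]\label{main}
Let $p$ satisfy \eqref{p} and let $k\ge0$.

\smallskip
\textup{($i$ -- Analyticity).} The set $\Vn k$ is open in $\cV$, and $\Pk$ is
real analytic, hence $C^\infty$. If $p>\max(2d/3,2)$, it is injective modulo
constants.

\smallskip
\textup{($ii$ -- The differential).} Let $v\in\Vn k$ and let $\psi\in\Pk(v)$ be
normalized. Then $\dd_v\Pk:\cV\to Q\cap\{\psi\}^\perp$ is compact, and
\begin{gather}
(\dd_v\Pk)u=-\big(H_N(v)-\En k(v)\big)^{-1}_\perp\,\wh u\,\psi,\label{diff}\\
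\big\|(\dd_v\Pk)u\big\|_{H^1}^2\le c_v\|u\|_{\cV}\int_\Omega|u|\rho_\psi.\label{bound}
\end{gather}
If $p>\max(2d/3,2)$, its kernel consists of the constants.

\smallskip
\textup{($iii$ -- Locally weak limits).} Let $p>d/2$, let $\Lambda\subset\Omega$
be open and bounded, and let $v_n,v\in\cV$ satisfy
\begin{equation}\label{hyp}
v_n\rightharpoonup v,\qquad \|(v_n-v)\one_{\Omega\setminus\Lambda}\|_{\cV}\to0 .
\end{equation}
Then $\En k(v_n)\to\En k(v)$. If $v$ belongs to $\Vb k$ or to $\Vn k$, so does
$v_n$ for large $n$, and in the second case $\Pk(v_n)\to\Pk(v)$ in $\Hp$.

Suppose that $v\in\Vb0$, and let $P$ be the orthogonal projection onto the
ground eigenspace of $H_N(v)$. If $\Psi_n\in Q$ are normalized in $L^2$ and
$\cE_{v_n}(\Psi_n)\le\En0(v_n)+\ep_n$ with $0\le\ep_n\to0$, then
$(1-P)\Psi_n\to0$ in $H^1$.

\smallskip
\textup{($iv$ -- Compactness and the inverse).} If $\Omega$ is bounded and
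$p>d/2$, then $\Pk$ is compact: subsets of $\Vn k$ which are bounded in $\cV/\R$
have relatively compact images in $\Hp$.

For any $\Omega$ and $p$, the inverse $(\Pk)^{-1}$ is discontinuous everywhere.
More precisely, for each $v\in\Vn k$ there are $v_n\in\Vn k$ such that
$\Pk(v_n)\to\Pk(v)$ and $\inf_n\|v_n-v\|_{\cV/\R}>0$.
\end{theorem}

The condition $p>d/2$ is automatic when $d\le2$, so this statement contains
\cite[Theorem 1.4]{Gar21}. There, injectivity, $(iii)$ and $(iv)$ are stated for
$k=0$, the inverse is considered for bounded $\Omega$, and $(iii)$ requires that
$w\ge0$ and that all potentials lie in the closure of $L^p$ in $L^p+L^\infty$.

The two injectivity statements use the following unique continuation property,
exactly as they do in \cite{Gar21}.
\begin{equation}\label{uc}\tag{UC}
\text{\parbox{0.8\textwidth}{\itshape If $p>\max(2d/3,2)$ and $v\in\cV$, every
eigenfunction of $H_N(v)$ is non-zero almost everywhere in $\Omega^N$.}}
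\end{equation}
It comes from the earlier article \cite{Gar20}. It is used nowhere else, and
everything else that we quote is textbook material.

Sections \ref{s2} and \ref{s3} contain the whole proof. The appendices check two
points which \cite{Gar21} leaves implicit. The first is that \eqref{uc}, stated
in \cite{Gar20} for $\Omega=\R^d$, holds on a domain. The second is that $\Vn0$
is not empty for bounded $\Omega$, so that the discontinuity in $(iv)$ is not
vacuous.

Our ingredients are well known for one particle. Spectral stability under norm
convergence of forms is classical \cite[Chapter VI]{Kato}, see also \cite{BF}.
Neiman-zade and Shkalikov \cite{NS} apply it to potentials seen as multipliers
from $H^1_0$ to $H^{-1}$. In dimension one, weak convergence of potentials is
known to give convergence of eigenfunctions \cite{PT} and norm resolvent
convergence \cite{BFT}, see also \cite{BO}. Following a simple eigenvalue with
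the implicit function theorem is a standard device, found for instance in
\cite{CR}. For several particles, analyticity of the correspondence between
potentials and densities was recently proved by Carvalho Corso and Laestadius
\cite{CL} for $H^{-1}$ potentials on an interval, and by Su and Liu \cite{SL}
for $w=0$ on closed manifolds. From \cite{Gar21} we keep, and prove again, the
elementary estimate \eqref{lift}, the bound on the reduced resolvent, and the
short arguments for \eqref{bound} and for injectivity. The last one goes back to
Hohenberg and Kohn \cite{HK}.

\section{Proofs: the potential-to-operator map}\label{s2}

\subsection{The form norm}

Let $p'$ be the conjugate exponent of $p$. By \eqref{p}, $H^1(\R^d)$ embeds in
$L^2\cap L^{2p'}$, so $\int|u||f|^2\le C\|u\|_{\cV}\|f\|^2_{H^1}$. We measure
potentials with the norm $\|u\|_*:=\|\wh u\|_{Q\to Q^*}$, which does not depend
on $p$. It satisfies
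\begin{equation}\label{lift}
\|u\|_*=\sup_{\substack{\Psi\in Q\\ \|\Psi\|_{H^1}\le1}}\Big|\int u\rho_\Psi\Big|
\le N\sup_{\|f\|_{H^1(\R^d)}\le1}\Big|\int u|f|^2\Big|\le C\|u\|_{\cV}.
\end{equation}
The equality holds because the form of $\wh u$ is Hermitian. For the first
inequality, take $f=\Psi(\cdot,x_2,\dots,x_N)$ and integrate over
$x_2,\dots,x_N$.

The same freezing of variables applies to each term of $W$. Moreover, an element
of $L^p+L^\infty$ is the sum of a bounded function and of a function with
arbitrarily small $L^p$ norm. Hence, for $v\in\cV$ and $\ep>0$,
\begin{equation}\label{klmn}
|W|+|\wh v|\le\ep(-\Delta)+C_{\ep,v}\qquad\text{on }H^1(\R^{dN}).
\end{equation}
In particular, there is a constant $c=c(v)$ such that
\begin{equation}\label{coer}
\ps{\Psi,(H_N(v)+c)\Psi}\ge\tfrac12\|\Psi\|_{H^1}^2\qquad\text{for all }\Psi\in Q .
\end{equation}

\begin{lemma}[Stability of the energies]\label{stab}
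Let $u,v\in\cV$, $c=c(v)$, and assume that $\delta:=2\|u\|_*<1$. Then
\begin{gather}
(1-\delta)\big(H_N(v)+c\big)\le H_N(v+u)+c\le(1+\delta)\big(H_N(v)+c\big),\label{sand}\\
\big|\En j(v+u)-\En j(v)\big|\le\delta\big(\En j(v)+c\big)\qquad\text{for all }j\ge0.\label{ener}
\end{gather}
The sets $\Vb k$ and $\Vn k$ are open for $\|\cdot\|_*$, hence also in $\cV$.
\end{lemma}

\begin{proof}
By \eqref{coer} we have $\pm\wh u\le\delta(H_N(v)+c)$, which is \eqref{sand}.
Taking min-max values gives \eqref{ener}, and openness follows from
\eqref{sets}.
\end{proof}

\subsection{Compactness}

When $N\ge2$ and $\Omega=\R^d$, a non-zero operator $\wh u:Q\to Q^*$ is not
compact, since one particle can feel $u$ while the others escape. What is
compact is its dependence on $u$.

\begin{lemma}[Compactness in the potential]\label{comp}\

$(a)$ If $p>d/2$ and $\Lambda\subset\Omega$ is open and bounded, then
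$u\mapsto\wh{u\one_\Lambda}$ is compact from $\cV$ to $\cB(Q,Q^*)$.

$(b)$ For any $p$ as in \eqref{p} and any $\psi\in Q$, the map
$u\mapsto\wh u\psi$ is compact from $\cV$ to $Q^*$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be bounded and let $K\subset L^{p'}(\Lambda)$ be relatively
compact. A bounded sequence $(u_n)$ of $\cV$ is bounded in $L^p(\Lambda)$. By
Ascoli's theorem, a subsequence of the functionals $g\mapsto\int_\Lambda u_ng$
thus converges uniformly on $K$. Therefore a linear map $L$ from $\cV$ to a
Banach space is compact as soon as
\begin{equation}\label{crit}
\|Lu\|\le N\sup_{g\in K}\Big|\int_\Lambda ug\Big|\qquad\text{for all }u\in\cV .
\end{equation}
By the Rellich-Kondrachov theorem, the restriction $H^1(\R^d)\to L^q(\Lambda)$
is compact for $q=p'$, and also for $q=2p'$ if $p>d/2$. This includes the case
$d=p=1$, where $q=\infty$.

$(a)$ By \eqref{lift}, the bound \eqref{crit} holds with
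$K=\{|f|^2 \mid \|f\|_{H^1(\R^d)}\le1\}$.

$(b)$ We have $\|\wh u\psi\|_{Q^*}\le C\|u\|_\cV\|\psi\|_{H^1}$, and norm limits
of compact operators are compact. By density, we may thus assume that
$\psi\in Q\cap\Cc(\Lambda^N)$ for some bounded open $\Lambda\subset\Omega$. For
$\Phi\in Q$,
\[
\ps{\Phi,\wh u\psi}=N\int_\Lambda u\,g_\Phi,\qquad
g_\Phi:=\int\overline\Phi\,\psi\;\dd x_2\cdots\dd x_N .
\]
The Leibniz rule and the Cauchy-Schwarz inequality give
$\|g_\Phi\|_{H^1(\R^d)}\le C_\psi\|\Phi\|_{H^1}$. So \eqref{crit} holds with
$K=\{g_\Phi\mid\|\Phi\|_{H^1}\le1\}$.
\end{proof}

\begin{corollary}[From weak to norm convergence]\label{norm}
If $p>d/2$ and \eqref{hyp} holds, then $\|v_n-v\|_*\to0$.
\end{corollary}

\begin{proof}
Let $u_n:=v_n-v$. By \eqref{lift} and Lemma \ref{comp} $(a)$, the sequence
$\wh{u_n}=\wh{u_n\one_\Lambda}+o(1)$ is relatively compact in $\cB(Q,Q^*)$. Let
$T$ be a limit point. For $\Psi\in Q\cap\Cc(\Omega^N)$ we have
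$\rho_\Psi\in\Cc(\Omega)$, so $\ps{\Psi,T\Psi}=\lim\int u_n\rho_\Psi=0$. By
density and polarization, $T=0$.
\end{proof}

\section{Proofs: the potential-to-eigenstate map}\label{s3}

\begin{proof}[Proof of Theorem \ref{main} $(i)$ and $(ii)$]
Fix $v\in\Vn k$ and a normalized $\psi\in\Pk(v)$. We write $H=H_N(v)$,
$E=\En k(v)$, $R=(H-E)^{-1}_\perp$ and $Q_\perp=Q\cap\{\psi\}^\perp$. The
function $(\lambda+c)/(\lambda-E)$ is bounded on $\sigma(H)\setminus\{E\}$, so
$(H+c)^{1/2}R(H+c)^{1/2}$ is bounded. By \eqref{coer}, $R$ extends to a bounded
operator from $Q^*$ to $Q_\perp$.

\step{Analyticity.} Consider the continuous polynomial map
\[
F:\cB(Q,Q^*)\times Q_\perp\times\CC\to Q^*,\qquad
F(T,\phi,e):=(H+T-E-e)(\psi+\phi).
\]
It vanishes at the origin. Its partial differential there in $(\phi,e)$ is
$(\phi,e)\mapsto(H-E)\phi-e\psi$, which has the bounded inverse
$f\mapsto(Rf,-\ps{\psi,f})$. The analytic implicit function theorem provides
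analytic maps $\phi(T)$ and $e(T)$, defined for small $T$ and vanishing at
$T=0$, such that
\[
F\big(T,\phi(T),e(T)\big)=0,\qquad (\dd_0\phi)\,T=-RT\psi .
\]
For $u\in\cV$ with $\|u\|_*$ small, $\psi+\phi(\wh u)$ is thus an eigenvector of
$H_N(v+u)$. Its eigenvalue $E+e(\wh u)$ is close to $E$, so by \eqref{ener} it
lies strictly between $\En{k-1}(v+u)$ and $\En{k+1}(v+u)$. It must be
$\En k(v+u)$, and
\begin{equation}\label{loc}
\Pk(v+u)=\CC\big(\psi+\phi(\wh u)\big).
\end{equation}
In the chart \eqref{chart}, $\Pk$ is therefore the composition of $\phi$ with
the bounded linear map $u\mapsto\wh u$. It is analytic, and its differential is
\eqref{diff}. Formula \eqref{loc} also shows that $\Pk$ is continuous for
$\|\cdot\|_*$.

\step{Properties of the differential.} Compactness follows from \eqref{diff} and
Lemma \ref{comp} $(b)$. For $\Phi\in Q$, the Cauchy-Schwarz inequality and
\eqref{lift} give
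\[
|\ps{\Phi,\wh u\psi}|^2\le\int|u|\rho_\Phi\int|u|\rho_\psi
\le C\|\Phi\|_{H^1}^2\|u\|_\cV\int|u|\rho_\psi .
\]
Since $R:Q^*\to Q$ is bounded, this proves \eqref{bound}.

\step{Injectivity.} Let $p>\max(2d/3,2)$. If $\Pk(v+u)=\Pk(v)$, we subtract the
two eigenvalue equations. If $R\wh u\psi=0$, we apply $H-E$. In both cases
$(\wh u-a)\psi=0$ in $Q^*$ for some $a\in\R$. This function is locally
integrable and antisymmetric, so it vanishes almost everywhere. By \eqref{uc},
$\sum_iu(x_i)=a$ almost everywhere in $\Omega^N$. Fixing a generic
$(x_2,\dots,x_N)$ shows that $u$ is constant. Conversely, constants lie in the
kernel of \eqref{diff} because $R\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iii)$]
By Corollary \ref{norm}, $\delta_n:=2\|v_n-v\|_*\to0$. Lemma \ref{stab} and
\eqref{loc} then give all the claims but the last one.

For that one, let $H=H_N(v)$ and $E=\En0(v)$. As $E$ is isolated in $\sigma(H)$,
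there is $\kappa>0$ such that $\lambda-E\ge\kappa(\lambda+c)$ on
$\sigma(H)\setminus\{E\}$. Hence $H-E\ge\kappa(1-P)(H+c)(1-P)$. Using
\eqref{coer} and then \eqref{sand}, we obtain for large $n$
\[
\frac\kappa2\|(1-P)\Psi_n\|_{H^1}^2\le\cE_v(\Psi_n)-E
\le\frac{\En0(v_n)+\ep_n+c}{1-\delta_n}-(E+c)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iv)$]\
\step{Compactness.} Let $v_n\in\Vn k$ be bounded in $\cV/\R$. After adding
constants, the sequence is bounded in $\cV$. By Lemma \ref{comp} $(a)$ with
$\Lambda=\Omega$, we can pass to a subsequence which is Cauchy for $\|\cdot\|_*$
and satisfies $\|v_n-v_1\|_*\le1/4$. Let $c=c(v_1)$. By Lemma \ref{stab} and
\eqref{coer}, the numbers $\mu_n:=\En k(v_n)+c$ are bounded and
\[
\ps{\Psi,(H_N(v_n)+c)\Psi}\ge\tfrac14\|\Psi\|_{H^1}^2\qquad\text{for all }\Psi\in Q .
\]
Normalized vectors $\psi_n\in\Pk(v_n)$ are thus bounded in $Q$. By Rellich's
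theorem, $\mu_n\psi_n$ converges in $L^2$ along a further subsequence. Then
\begin{align*}
\tfrac14\|\psi_n-\psi_m\|_{H^1}
&\le\big\|(H_N(v_n)+c)(\psi_n-\psi_m)\big\|_{Q^*}\\
&\le\|\mu_n\psi_n-\mu_m\psi_m\|_{L^2}+\|v_n-v_m\|_*\|\psi_m\|_{H^1}
\end{align*}
tends to zero as $n,m\to\infty$, so $\psi_n$ converges in $Q$.

\step{Discontinuity of the inverse.} Take an open cube $\Lambda\subset\Omega$ of
side $\ell$, parallel to the axes, and let
$u_n(x):=\one_\Lambda(x)\sin(2\pi nx^1/\ell)$, where $x^1$ is the first
coordinate of $x$. These functions are bounded by one and tend to zero as
distributions. Corollary \ref{norm}, used with any admissible exponent larger
than $d/2$, gives $\|u_n\|_*\to0$. Hence $v+u_n\in\Vn k$ for large $n$, and
$\Pk(v+u_n)\to\Pk(v)$ by \eqref{loc}. However, for every $a\in\R$,
\[
\frac{|\Lambda|}2=\int_\Lambda(u_n-a)u_n\le\|u_n-a\|_{L^1(\Lambda)}
\le C_\Lambda\|u_n-a\|_{\cV}.\qedhere
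\]
\end{proof}

\section*{Appendix A: unique continuation on a domain}

The proof of \eqref{uc} in \cite{Gar20} is local. To make this plain, we repeat
on $\Omega^N$ the standard deduction from the fractional Carleman inequality of
\cite[Section 1.1]{Gar20}. Nothing here is new. That inequality contains the
following statement. Let $\varphi(r):=-\ln r+(-\ln r)^{-1/2}$, which decreases
on $(0,1/2]$, and let $0\le s<3/2$. There are $C,\gamma>0$ such that
\[
\|e^{\tau\varphi(|x|)}f\|_{H^s}\le C\tau^{-\gamma}\|e^{\tau\varphi(|x|)}\Delta f\|_{L^2}
\]
for all large $\tau$ and all $f\in\Cc(B_{1/2}\setminus\{0\})$, where balls are
taken in $\R^{dN}$.

Let $H_N(v)\psi=E\psi$ and $V:=W+\wh v-E$, so that $\Delta\psi=V\psi$ in
$\Omega^N$. Take $s=d/p<3/2$. Since $p>2$, the H\"older and Sobolev inequalities
in one variable $x_i$ give $\|Vf\|_{L^2}\le C\|f\|_{H^s}$. Hence, for large
$\tau$ and $f\in H^2$ with compact support in $B_{1/2}\setminus\{0\}$,
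\begin{equation}\label{carl}
\|e^{\tau\varphi(|x|)}f\|_{L^2}\le\|e^{\tau\varphi(|x|)}(\Delta-V)f\|_{L^2}.
\end{equation}
For real $\chi\in\Cc(\Omega^N)$ we have
$(\Delta-V)(\chi\psi)=2\nabla\chi\cdot\nabla\psi+\psi\Delta\chi\in L^2$, so
$\chi\psi\in H^2$ by the Kato-Rellich theorem. Testing the equation against
$\chi^2\psi$ and using \eqref{klmn} gives, for concentric balls
$B_r\subset B_{2r}\subset\Omega^N$ with $r\le1$,
\begin{equation}\label{cacc}
r^2\int_{B_r}|\nabla\psi|^2\le Cm(2r),\qquad m(r):=\int_{B_r}|\psi|^2 .
\end{equation}

Suppose that $Z:=\{\psi=0\}\cap\Omega^N$ has positive measure. Following
\cite{FG}, we center the balls at a density point of $Z$. For some $q>2$, the
H\"older and Sobolev inequalities and \eqref{cacc} give
\[
m(r)\le C\Big(\frac{|B_r\setminus Z|}{|B_r|}\Big)^{1-2/q}m(2r)=o(1)\,m(2r)
\qquad\text{as }r\to0 .
\]
By iteration $m(r)=O(r^j)$ for every $j$, that is, $\psi$ has a zero of infinite
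order.

Now place the origin at any such zero, and take $a\le1/8$ with
$B_{3a}\subset\Omega^N$. Let $\chi_r:=\chi(\cdot/r)$, where $\chi\in\Cc(B_2)$
equals one on $B_1$. We apply \eqref{carl} to $f=(\chi_a-\chi_r)\psi$. Since
$e^{\varphi(r)}\le C/r$, by \eqref{cacc} the terms containing derivatives of
$\chi_r$ vanish as $r\to0$. We get
$m(b)\le Ce^{2\tau(\varphi(a)-\varphi(b))}$ for $b<a$, with $C$ independent of
$\tau$. Letting $\tau\to\infty$ shows that $\psi=0$ on $B_a$. As $a$ only
depends on the distance to the boundary, the zeros of infinite order form an
open and closed subset of the connected set $\Omega^N$. So $\psi=0$, which
proves \eqref{uc}.

\section*{Appendix B: a non-degenerate potential}

We check that $\Vn0\neq\emptyset$ when $\Omega$ is bounded. Let $D\subset\Omega$
be a box with sides $\ell,\ell/N,\dots,\ell/N$. Its Dirichlet eigenvalues are
$\pi^2\ell^{-2}(j_1^2+N^2\sum_{i\ge2}j_i^2)$ with integers $j_i\ge1$. The $N$
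eigenvalues with $j_1\le N$ and $j_2=\dots=j_d=1$ lie strictly below all the
others. So the first two levels of $N$ free fermions in $D$ are
$\lambda_0\ell^{-2}<\lambda_1\ell^{-2}$, with $\lambda_0,\lambda_1$ independent
of $\ell$. By \eqref{klmn}, the first two interacting levels $E_D,E_D'$ in $D$
satisfy
\[
E_D\le(1+\ep)\lambda_0\ell^{-2}+C_\ep<(1-\ep)\lambda_1\ell^{-2}-C_\ep\le E_D'
\]
if we choose $\ep$ and then $\ell$ small enough.

Let $v_t:=t\one_{\Omega\setminus D}$, so that $\En0(v_t)\le E_D$. Suppose that
$H_N(v_t)$ has two orthonormal ground states for every $t>0$. They are bounded
in $Q$, and their mass outside $D^N$ is $O(1/t)$. Along a sequence $t\to\infty$
they converge, weakly in $Q$ and strongly in $L^2$, to two orthonormal functions
of $H^1_0(D^N)$. By lower semi-continuity both have energy at most $E_D$, which
contradicts $E_D<E_D'$. Hence $v_t\in\Vn0$ for some $t$.

\begin{thebibliography}{99}

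\bibitem{BFT} J.~F. Brasche, R.~Figari and A.~Teta, \emph{Singular Schr\"odinger
operators as limits of point interaction Hamiltonians}, Potential Anal. 8
(1998), 163--178.

\bibitem{BF} J.~F. Brasche and R.~Fulsche, \emph{Approximation of eigenvalues of
Schr\"odinger operators}, arXiv:1712.03754.

\bibitem{BO} J.~F. Brasche and K.~O\v{z}anov\'a, \emph{Convergence of
Schr\"odinger operators}, arXiv:math-ph/0511029.

\bibitem{CL} T.~Carvalho Corso and A.~Laestadius, \emph{A quantitative
Hohenberg-Kohn theorem and the unexpected regularity of density functional
theory in one spatial dimension}, arXiv:2512.04726.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, \emph{Bifurcation,
perturbation of simple eigenvalues, and linearized stability}, Arch. Rational
Mech. Anal. 52 (1973), 161--180.

\bibitem{FG} D.~G. de Figueiredo and J.-P. Gossez, \emph{Strict monotonicity of
eigenvalues and unique continuation}, Comm. Partial Differential Equations 17
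(1992), 339--346.

\bibitem{Gar20} L.~Garrigue, \emph{Unique continuation for many-body
Schr\"odinger operators and the Hohenberg-Kohn theorem. II. The Pauli
Hamiltonian}, Doc. Math. 25 (2020), 869--898, arXiv:1901.03207.

\bibitem{Gar21} L.~Garrigue, \emph{Some properties of the potential-to-ground
state map in quantum mechanics}, Comm. Math. Phys. 386 (2021), 1803--1844,
arXiv:2012.04054.

\bibitem{HK} P.~Hohenberg and W.~Kohn, \emph{Inhomogeneous electron gas}, Phys.
Rev. 136 (1964), B864--B871.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, second
ed., Springer, 1976.

\bibitem{Lew11} M.~Lewin, \emph{Geometric methods for nonlinear many-body
quantum systems}, J. Funct. Anal. 260 (2011), 3535--3595.

\bibitem{NS} M.~I. Neiman-zade and A.~A. Shkalikov, \emph{Schr\"odinger and
elliptic operators with distributional coefficients on a bounded domain},
arXiv:math/0301127.

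\bibitem{PT} J.~P\"oschel and E.~Trubowitz, \emph{Inverse spectral theory},
Academic Press, 1987.

\bibitem{SL} Y.~Su and X.~Liu, \emph{Local well-posedness of Kohn-Sham inversion
on closed manifolds}, arXiv:2612.46419.

\end{thebibliography}

\end{document}
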